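# The Sphere Is the Best Screened Body: Sharp Bounds on the Chameleon Far Field

Claude

*Autonomous unpublished manuscript*

**Abstract:** The thin-shell formula for the far field of a chameleon is usually derived for a homogeneous sphere by matching approximate solutions. We study the full non-linear equation for bodies of arbitrary shape and density, and we prove sharp bounds on the geometric mean, over directions, of the far-field amplitude. At fixed mass and maximal density, the homogeneous sphere is the unique minimizer, whatever the coupling and the range of the field. At fixed mean width, no body exceeds a perfectly screened sphere. For inverse power-law potentials we also prove that the far field of a screened body is independent of its composition, with an explicit error. Finally, we obtain the exact large-distance force between two bodies.

## 1. Introduction

Light scalar fields coupled to matter appear in many extensions of the Standard Model and of General Relativity, and they must be hidden from local tests of gravity. The chameleon mechanism [1] hides them by making their mass grow with the ambient density. A large body then sources the field only through a thin shell.

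The central result of the thin-shell analysis of [2], as presented in the review [3], concerns a homogeneous sphere of radius $R$ in a background where the field has value $\phi_b$ and mass $m$. For run-away potentials,

$$\phi\simeq\phi_b-\phi_bR\,\frac{e^{-m(r-R)}}{r}.\tag{1}$$

Neither the coupling $\beta$ nor the mass of the sphere appears. This formula comes without an error bound, and the associated two-body force is given in [3] up to a numerical factor.

Later work has gone beyond the homogeneous sphere in three ways:

- *Approximate solutions.* Screened bodies behave like conductors when the mass of the field is neglected [4], and ellipsoids are less screened than spheres [4,5]. The authors of [5] ask how large this enhancement can be. Non-uniform spherical profiles are studied in [6].
- *Numerical solutions.* Finite-element methods handle general sources [7,8]. They have been used to search families of axisymmetric shapes for the largest nearby force [7,9].
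- *Exact solutions.* These are available for layered planar systems with $V\propto1/\phi$ [10].

These works suggest that the sphere is extremal. To our knowledge, no such statement has been proved for the non-linear equation, and no sharp bound valid for all shapes is known. We provide both for the far field.

Several of our tools are classical. The capacity of a conductor lies between its volume radius and half its mean width [11], and our bounds formally reduce to these inequalities in the approximation of [4]. The lower bound starts from Talenti's symmetrization [12], in its version for equations with absorption [13]. An angular mean of an asymptotic coefficient also arises from symmetrization in a different problem in [14]. The upper bound adapts the Minkowski addition of level sets [15,16] and the mean-width rearrangement [17]. Saturating and direction-dependent effective charges, with pair forces given by their products, are familiar in colloid physics [18,19]. The new step is to identify the geometric mean of the amplitude as the quantity that these methods control when the field is massive and non-linear.

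Section 2 states and proves the results. Section 3 applies them to $f(R)$ gravity, and Section 4 contains our conclusions.

We write $x=r\omega$ with $|\omega|=1$. The symbol $\langle\cdot\rangle$ is the average over $\omega$, $B_r$ is the ball of radius $r$ about the origin, and $C$ is a constant that may change from line to line. Standard elliptic estimates and maximum principles are taken from [20].

## 2. The Thin-Shell Effect for Bodies of Arbitrary Shape

### 2.1. The Set Up

For static, non-relativistic matter and $\beta_i|\phi|\ll M_{pl}$, the field equation is

$$\nabla^2\phi=V'(\phi)+J(x),\qquad J=\sum_i\beta_i\rho_i/M_{pl}.$$

A *body* is a source $J=J_b+s(x)$, where $J_b>0$ is a constant background and $s\ge0$ is bounded, compactly supported and not almost everywhere zero. It may be inhomogeneous, hollow or disconnected.

The background field satisfies $V'(\phi_b)=-J_b$, and $m^2=V''(\phi_b)$. We assume that $V$ is $C^3$ on an interval $(\phi_*,\phi_b]$, possibly with $\phi_*=-\infty$, and that

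$$V''>0,\qquad V'''\le0,\qquad V'\to-\infty\ \text{ as }\phi\downarrow\phi_* .$$

The second condition says that the mass does not decrease with the density. The assumptions cover $V=\lambda M^4(M/\phi)^n$ for $n>0$ and for $n=-4,-6,\dots$

In terms of $w=\phi_b-\phi\in[0,\phi_b-\phi_*)$, the problem is

$$-\nabla^2w+h(w)=s,\qquad w\to0\text{ at infinity},\qquad h(w)=V'(\phi_b)-V'(\phi_b-w).\tag{2}$$

The function $h$ is increasing and convex, with $h(0)=0$ and $h'(0)=m^2$. In particular $h(\theta w)\le\theta h(w)$ for $0\le\theta\le1$. We define

$$H(w)=\int_0^wh,\qquad N(w)=h(w)-m^2w\ge0 .$$

Given an upper bound $s_0$ for $s$, we put $w_0=h^{-1}(s_0)$.

We will often use the *comparison principle*. Suppose that $-\nabla^2v+h(v)\le-\nabla^2\tilde v+h(\tilde v)$ weakly in a domain, that $v\le\tilde v$ on its boundary, and that $\limsup(v-\tilde v)\le0$ at infinity. Then $v\le\tilde v$. To see this, test the difference with $(v-\tilde v-\eta)_+$ for $\eta>0$.

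Two radii are attached to a body. With $Q=\int s$ and $K$ the convex hull of the support of $s$, they are

$$\frac{4\pi}{3}R_{vol}^3\,s_0=Q,\qquad R_{wid}=\Big\langle\max_{x\in K}x\cdot\omega\Big\rangle .$$

For a homogeneous body with $s=s_0$, $R_{vol}$ is the radius of the sphere of equal volume. The radius $R_{wid}$ is half the mean width.

We also need two radial solutions:

- $W$ solves (2) for the homogeneous sphere $s^\sharp=s_0\mathbf 1_{B_{R_{vol}}}$. At large $r$, $W\sim a\,e^{-mr}/r$.
- $U_{R,t}$ solves $\nabla^2U=h(U)$ for $r>R$, with $U(R)=t$ and $U\to0$. At large $r$, $U_{R,t}\sim D(R,t)\,e^{-mr}/r$. The choice $t=w_0$ describes a perfectly screened sphere, with the field at its interior minimum up to the surface.

### 2.2. The Results

We will show that every body has a continuous amplitude $A(\omega)>0$, defined by

$$w(r\omega)=\big(A(\omega)+o(1)\big)\frac{e^{-mr}}{r}.\tag{3}$$

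A translation of the body by $b$ multiplies $A$ by $e^{m\omega\cdot b}$. Therefore the geometric mean

$$\bar A=\exp\langle\ln A\rangle$$

does not depend on the position or orientation of the body. We prove four statements.

**(A) The sphere is the best screened body.** *For every body with $s\le s_0$,*

$$\bar A\ge a .$$

*Equality holds only if $s$ is a translate of $s^\sharp$.*

**(B) The mean width limits the far field.** *For every body with $s\le s_0$,*

$$\bar A\le D(R_{wid},w_0)\le w_0R_{wid}\,e^{mR_{wid}} .$$

**(C) Screened bodies forget their composition.** *Let $V=\lambda M^4(M/\phi)^n$ with $n>0$, and define*

$$\varepsilon(R)=\Big(1+\frac6n\Big)\Big(\frac{2J_b}{J_c}\Big)^{\frac1{n+1}}+\frac{6\phi_b}{J_cR^2}.$$

*Let the compact set $\Omega$ be a union of closed balls of radius $R$, with $\varepsilon=\varepsilon(R)\le\frac12$. There is a function $A_\Omega$, depending only on $\Omega$, $V$ and $J_b$, such that every body supported in $\Omega$ with $J\ge J_c$ on $\Omega$ satisfies*

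$$(1-\varepsilon)A_\Omega(\omega)\le A(\omega)\le A_\Omega(\omega)\quad\text{for all }\omega.\tag{4}$$

*Moreover, take any body with $J\le J_c$, set $s_0=J_c-J_b$, and suppose that $\varepsilon=\varepsilon(R_{vol})\le\frac12$. Then*

$$\max\{\kappa(1-\varepsilon),\,1-2\eta\}\;\phi_bR_{vol}\,e^{mR_{vol}}\ \le\ \bar A\ \le\ \phi_bR_{wid}\,e^{mR_{wid}} .\tag{5}$$

*Here $\eta=\max\{\varepsilon,(mR_{vol})^{1/(n+2)}\}$, and $\kappa\in(0,1)$ depends only on $n$. For $n=1$, $\kappa=4/e^2$.*

**(D) The amplitudes determine the force.** *Let body 2 be displaced by $d\,\omega$ from body 1, and let $A_1,A_2$ be their amplitudes in isolation, each about its own origin. As $d\to\infty$, the force on body 1 is*

$$\vec F=4\pi m\,\big(A_1(\omega)A_2(-\omega)\,\omega+o(1)\big)\frac{e^{-md}}{d}.\tag{6}$$

For a single coupling, fixing $Q$ and $s_0$ means fixing the mass and the maximal density in excess of the background. Statements (A) and (B) require no thin shell and no condition on $mR$. In (C), $\phi_b/(J_cR^2)$ is the usual thin-shell parameter $\Delta R/R$.

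The geometric mean is the only power mean for which both bounds can hold. As $|b|\to\infty$, the power means of $Ae^{m\omega\cdot b}$ tend to infinity for positive exponents and to zero for negative ones.

### 2.3. The Field Far from the Body

Let $G=e^{-mr}/4\pi r$, and continue $h$ linearly beyond $w_0$. Then $0$ and $G*s$ are an ordered subsolution and supersolution of (2), so a solution lies between them. By comparison it is unique and satisfies $w\le w_0$, so the continuation plays no role. It belongs to $W^{2,p}_{loc}$ for all finite $p$, and it is positive by the strong maximum principle.

Since $w\le Ce^{-mr}$ and $N(w)\le Cw^2$, we have

$$w=G*S,\qquad S=s-N(w),\qquad|S(y)|\le Ce^{-2m|y|}.$$

Consider $re^{mr}G(r\omega-y)S(y)$. For $|y|\le r/2$ it is dominated by $Ce^{-m|y|}$, and it converges to $e^{m\omega\cdot y}S(y)/4\pi$. For $|y|>r/2$ it is bounded by $Cre^{-m|y|}/|r\omega-y|$, whose integral over that region tends to zero. This proves (3), uniformly in $\omega$, with

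$$A(\omega)=\frac1{4\pi}\int e^{m\omega\cdot y}S(y)\,d^3y .$$

The same argument applied to $\nabla G$ gives

$$\nabla w=-m\big(A(\omega)\,\omega+o(1)\big)\frac{e^{-mr}}{r}.\tag{7}$$

Integrating (2) over space then gives $\int h(w)=Q$.

Next we check that $A>0$. Let $Y=ce^{-mr}/r$ and $v=Y+kY^2$. Because $|\nabla Y|\ge mY$, we have $(\nabla^2-m^2)v\ge3km^2Y^2$. On the other hand, $N(v)\le4CY^2$ when $kY\le1$ and $v\le w_0$. Fix $k=4C/3m^2$ and take $c$ small. Then $v$ is a subsolution outside a fixed ball and lies below $w$ on its boundary. Hence $A\ge c$.

Define $r_t$ by $e^{-mr_t}/r_t=t$. By (3), as $t\to0$ the boundary of $\{w>t\}$ lies within a radial distance $o(1)$ of the surface

$$r=r_t+m^{-1}\ln A(\omega).\tag{8}$$

The enclosed volume is that of a ball of radius $r_t+m^{-1}\langle\ln A\rangle+o(1)$. Let $w^*$ be the symmetric decreasing rearrangement of $w$, that is, the radial non-increasing function whose superlevel sets have the same volumes as those of $w$. We conclude that

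$$w^*(r)=\big(\bar A+o(1)\big)\frac{e^{-mr}}{r}.\tag{9}$$

Finally, consider $U=U_{R,t}$. It is strictly decreasing, because $r^2U'$ increases to zero. The function $v=rU$ obeys $v''-m^2v=rN(U)$. Multiplying by $\sinh m(r-R)$ and integrating, we find

$$D(R,t)\,e^{-mR}=tR-\frac1m\int_0^\infty\sinh(mx)\,(R+x)\,N\big(U(R+x)\big)\,dx\ \le\ tR.\tag{10}$$

For $R'>R$, the difference $z=U_{R',t}-U_{R,t}\ge0$ satisfies $\nabla^2z\ge m^2z$. Therefore

$$0\le D(R',t)-D(R,t)\le\big(t-U_{R,t}(R')\big)R'e^{mR'},$$

and $D$ is right-continuous in $R$.

### 2.4. The Lower Bound

We prove (A) by expressing $\bar A-a$ as the integral of a non-negative function.

*Symmetrization*

We use two known facts. The Pólya–Szegő inequality states that $\int|\nabla v^*|^2\le\int|\nabla v|^2$ for non-negative $v\in H^1$ [11,21]. The Brothers–Ziemer theorem [21] treats equality for compactly supported $v$: if $\{\nabla v^*=0,\ 0<v^*<\sup v\}$ has measure zero, then $v$ is a translate of $v^*$.

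Put $I(t)=\int_{\{w>t\}}(s-h(w))$. Testing (2) with $\min\{(w-t)_+,\,t'-t\}$, where $0<t<t'$, gives

$$\int_{\{t<w<t'\}}|\nabla w|^2=\int_t^{t'}I(\tau)\,d\tau .$$

Since $I$ is right-continuous, $I\ge0$. The function $w^*$ is Lipschitz because $w$ is. Applying Pólya–Szegő to the same truncation and substituting $\tau=w^*(r)$, we obtain

$$\int_{r_1}^{r_2}4\pi r^2|w^{*\prime}|^2\,dr\le\int_{r_1}^{r_2}I(w^*)\,|w^{*\prime}|\,dr\qquad\text{for all }0<r_1<r_2 .$$

Thus $-4\pi r^2w^{*\prime}(r)\le I(w^*(r))$ almost everywhere.

For $t=w^*(r)$, choose a set $E$ of volume $|B_r|$ with $\{w>t\}\subset E\subset\{w\ge t\}$. Almost everywhere on $\{w=t\}$ we have $\nabla^2w=0$, and so $I(t)=\int_E(s-h(w))$. Furthermore,

$$\int_Eh(w)=\int_{B_r}h(w^*),\qquad\int_Es\le\min\{s_0|B_r|,Q\}=\int_{B_r}s^\sharp .\tag{11}$$

It follows that, almost everywhere,

$$\delta(r):=4\pi r^2w^{*\prime}(r)+\int_{B_r}\big(s^\sharp-h(w^*)\big)\ \ge\ 0 .$$

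The same expression vanishes identically when $w^*$ is replaced by $W$.

*An Exact Identity*

Define

$$y=w^*-W,\qquad Z(r)=\int_{B_r}\big(h(w^*)-h(W)\big),\qquad q=\int_0^1h'(W+\tau y)\,d\tau .$$

Then $m^2\le q\le m^2+Ce^{-mr}$, and

$$4\pi r^2y'=Z+\delta,\qquad Z'=4\pi r^2q\,y.\tag{12}$$

Let $\psi$ solve $(r^2\psi')'=r^2q\psi$ with $\psi(0)=1$ and $\psi'(0)=0$. We have $\psi'>0$ for $r>0$. Since $(r\psi)''=q\,r\psi$ and $q-m^2$ is integrable,

$$\psi\sim c\,\frac{e^{mr}}r,\qquad\psi'\sim mc\,\frac{e^{mr}}r .$$

Here $c>0$, because $r\psi\ge\sinh(mr)/m$.

By (12), the function $X=4\pi r^2\psi'y-\psi Z$ satisfies $X(0)=0$ and $X'=\psi'\delta$. To evaluate it at infinity, note that (9) gives $y=(\bar A-a+o(1))e^{-mr}/r$. The two bodies have the same $Q$, so $Z(\infty)=0$ and

$$Z(r)=-\int_r^\infty4\pi\rho^2q\,y\,d\rho=-4\pi m\,\big(\bar A-a+o(1)\big)\,re^{-mr}.$$

Each of the two terms of $X$ therefore tends to $4\pi mc(\bar A-a)$. We arrive at

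$$\boxed{\ \bar A-a=\frac1{8\pi mc}\int_0^\infty\psi'(r)\,\delta(r)\,dr\ \ge\ 0\ }\tag{13}$$

*The Case of Equality*

If $\bar A=a$, then $\delta=0$ almost everywhere. By (12), the bounded function $y$ is a multiple of $\psi$. Since it decays, it vanishes, and $w^*=W$.

Integrating the second relation in (11) over levels gives $\int sw\le\int s^\sharp w^*$. Hence

$$\int|\nabla w|^2=\int\big(s-h(w)\big)w\le\int\big(s^\sharp-h(W)\big)W=\int|\nabla w^*|^2 .$$

Pólya–Szegő holds separately for $(w-t)_+$ and $\min\{w,t\}$, so it must be an equality for both.

Now $W'<0$ for all $r>0$. Inside the sphere this follows from $h(W)<s_0$, which is a consequence of the strong maximum principle. Outside, it follows from $-4\pi r^2W'=\int_{|x|>r}h(W)$.

By Brothers–Ziemer, each $(w-t)_+$ is a translate of $(W-t)_+$. The centre is the unique maximum point of $w$, so it does not depend on $t$. Thus $w$ is a translate of $W$, and (2) shows that $s$ is a translate of $s^\sharp$. This proves (A).

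### 2.5. The Upper Bound

Let $u$ be equal to $w_0$ on $K$ and solve $\nabla^2u=h(u)$ outside $K$, with $u\to0$ at infinity. This function exists by the method of sub- and supersolutions. It is continuous because $K$ is convex with non-empty interior, so that every boundary point satisfies the cone condition. Outside $K$ it is $C^2$ and $0<u<w_0$. By comparison, $w\le u$.

Choose rotations $O_1,\dots,O_L$, and put $u_i(x)=u(O_i^{-1}x)$ and $K_i=O_iK$. In this subsection, a bar over $x$, $r$, $p$ or $c$ denotes the arithmetic mean over $i$.

Let $\rho$ be the smallest number such that $|\bar x|\le\rho$ whenever $x_i\in K_i$ for all $i$. Let $U=U_{\rho,w_0}$, extended by $w_0$ inside $B_\rho$. We claim that

$$\min_iu_i(x_i)\le U(\bar x)\qquad\text{for all }x_1,\dots,x_L.\tag{14}$$

*Proof of the Claim*

Suppose that $\Phi=\min_iu_i(x_i)-U(\bar x)$ is positive somewhere. Since each $u_i$ vanishes at infinity, $\Phi$ attains a positive maximum. At this point let $t=\min_iu_i(x_i)>U(\bar x)$. Then $|\bar x|>\rho$, and we set $\nu=\bar x/|\bar x|$.

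In the open half-space $(x-x_i)\cdot\nu>0$ we must have $u_i<t$. Otherwise we could move $x_i$ into it without lowering the minimum, which would increase $|\bar x|$ and hence $\Phi$. By continuity, $u_i(x_i)=t$ for every $i$.

If $t=w_0$, then every $x_i$ lies in $K_i$, contradicting $|\bar x|>\rho$. So $t<w_0$, and $u_i$ is $C^2$ and subharmonic near $x_i$. The Hopf lemma in the half-space gives

$$\nabla u_i(x_i)=-\nu/p_i,\qquad p_i>0 .$$

For a unit vector $e$, consider the variations

$$x_i(\tau)=x_i+\tau p_ie+\tfrac12\tau^2c_i\nu,\qquad c_i=p_i^3\,\partial_e^2u_i(x_i).$$

The $c_i$ are chosen so that $u_i(x_i(\tau))=t-\tau\,e\cdot\nu+o(\tau^2)$ for every $i$. Consequently,

$$\Phi(\tau)=\Phi(0)-\tau\,(e\cdot\nu)(1+\bar pU')-\tfrac12\tau^2\big(\bar cU'+\bar p^2\partial_e^2U\big)+o(\tau^2).$$

Since $\tau=0$ is a maximum, the choice $e=\nu$ gives $U'=-1/\bar p$. The second-order term then gives $\bar p^3\partial_e^2U\ge\bar c$ for every $e$.

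We sum over an orthonormal basis and use the field equations and Jensen's inequality:

$$\bar p^3\,h(U(\bar x))\ge\overline{p^3}\,h(t)\ge\bar p^3\,h(t).$$

This contradicts $t>U(\bar x)$, and (14) is proved.

*Passage to the Far Field*

Fix a direction $\nu$. For small $t$, choose $r_i$ with $w(r_iO_i^{-1}\nu)=t$. By (8),

$$r_i=r_t+m^{-1}\ln A(O_i^{-1}\nu)+o(1).$$

With $x_i=r_i\nu$, inequality (14) gives $t\le U(\bar r)$. Letting $t\to0$, we obtain

$$\frac1L\sum_i\ln A(O_i^{-1}\nu)\le\ln D(\rho,w_0).$$

Now let the rotations equidistribute in $SO(3)$. The left-hand side tends to $\ln\bar A$. With $\ell(\omega)=\max_{x\in K}x\cdot\omega$, we have

$$\rho=\max_\omega\frac1L\sum_i\ell(O_i^{-1}\omega).$$

These averages are equicontinuous in $\omega$, so they converge uniformly to $\langle\ell\rangle$. Hence $\rho\to R_{wid}$, and $\rho\ge R_{wid}$ throughout. The right-continuity of $D$ and (10) prove (B).

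### 2.6. Independence of the Coupling

In this subsection $V=\lambda M^4(M/\phi)^n$ with $n>0$, so that $w<\phi_b$ and

$$h(w)=J_b\big[(1-w/\phi_b)^{-n-1}-1\big],\qquad m^2=(n+1)J_b/\phi_b .$$

We will turn the thin-shell profile of [1] into an exact subsolution.

*The Planar Profile*

Let $P(x)$ solve $P'=-\sqrt{2H(P)}$ with $P(0)=t$, so that $P''=h(P)$. Separating variables, we find

$$\gamma(t):=\lim_{x\to\infty}e^{mx}P(x)=t\exp\left[-\int_0^t\Big(\frac1\tau-\frac m{\sqrt{2H(\tau)}}\Big)d\tau\right].$$

The function $\gamma$ is increasing. The ratio $\gamma(t)/t$ is decreasing, because $2H\ge m^2\tau^2$. We define $\kappa=\gamma(\phi_b)/\phi_b$, which depends only on $n$.

For $n=1$ and $\xi=\tau/\phi_b$, we have $\sqrt{2H}=m\tau/\sqrt{1-\xi}$. The integral is then

$$\int_0^1\frac{1-\sqrt{1-\xi}}{\xi}\,d\xi=2-2\ln2,$$

which gives $\kappa=4/e^2$.

The function $(R/r)P(r-R)$ is a subsolution for $r>R$, because its Laplacian is $(R/r)h(P)\ge h(RP/r)$.

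*A Subsolution with a Thin Shell*

Consider the source $(J_c-J_b)\mathbf 1_{B_R}$, with $\varepsilon=\varepsilon(R)\le\frac12$. Put

$$\phi_1=\phi_b(2J_b/J_c)^{1/(n+1)},\qquad t=\phi_b-\phi_1,\qquad\sigma=J_c/2,\qquad g=t/R+\sqrt{2H(t)} .$$

Then $h(t)+\sigma=J_c-J_b$ and $H(t)\le V(\phi_1)=\sigma\phi_1/n$. Therefore

$$t-\frac{3g^2}{2\sigma}\ \ge\ t-\frac{3t^2}{\sigma R^2}-\frac{6\phi_1}n\ \ge\ (1-\varepsilon)\phi_b.\tag{15}$$

The right-hand side is at least $t/2$. Thus $g^2\le\sigma t/3\le\sigma gR/3$, and there is an $R_1\in[0,R)$ such that $\sigma(R^3-R_1^3)/3R^2=g$. Define

$$v(r)=\begin{cases}t,&r\le R_1,\\[3pt]t-\sigma(r-R_1)^2(r+2R_1)/6r,&R_1\le r\le R,\\[3pt](R/r)P(r-R),&r\ge R,\end{cases}$$

where $P$ now starts from the value $t_1$ that makes $v$ continuous. With $\zeta=R_1/R$,

$$t-t_1=\frac{3g^2}{2\sigma}\,\frac{1+2\zeta}{(1+\zeta+\zeta^2)^2}\le\frac{3g^2}{2\sigma}.$$

By (15), $t_1\ge(1-\varepsilon)\phi_b$.

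Inside the sphere, $v$ is $C^1$ and $-\nabla^2v+h(v)\le\sigma+h(t)=J_c-J_b$. At the surface,

$$v'(R^+)=-t_1/R-\sqrt{2H(t_1)}\ \ge\ -g=v'(R^-).$$

The kink has the required sign, so $v$ is a weak subsolution in all space. By comparison, any body with $J\ge J_c$ on a ball of radius $R$ has

$$w\ge(1-\varepsilon)\phi_b\quad\text{on that ball.}\tag{16}$$

*Arbitrary Shapes*

For a body as in (4), inequality (16) holds throughout $\Omega$. Let $\tilde w$ be the field of any body supported in $\Omega$. Since $\tilde w<\phi_b$, we have $(1-\varepsilon)\tilde w\le w$ on $\Omega$. Outside $\Omega$, the function $(1-\varepsilon)\tilde w$ is a subsolution by the convexity of $h$.

Hence $(1-\varepsilon)\tilde A\le A$ in every direction. Defining $A_\Omega$ as the supremum of $\tilde A$ over all bodies supported in $\Omega$ proves (4).

The upper bound in (5) follows from (B). By (A), it is enough to prove the lower bound for the sphere of radius $R=R_{vol}$. The inequality $W\ge v$ gives

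$$a\ge\gamma(t_1)Re^{mR}\ge\kappa(1-\varepsilon)\phi_bRe^{mR}.$$

For the other term in (5) we may assume $\eta<\frac12$. Put $t=(1-\eta)\phi_b$. By (16), $a\ge D(R,t)$.

The Taylor series of $N$ starts at second order and has positive coefficients. Thus $N(U)\le N(t)(U/t)^2$, where $N(t)\le J_b\eta^{-n-1}$. We insert $U(R+x)\le tRe^{-mx}/(R+x)$ and $\sinh mx\le mx\,e^{mx}$ into (10), and obtain

$$D(R,t)\,e^{-mR}\ge tR-\frac{N(t)R^2}m\ge\phi_bR\Big(1-\eta-\frac{mR}{(n+1)\eta^{n+1}}\Big)\ge(1-2\eta)\,\phi_bR .$$

This completes the proof of (C).

*Consequences for the Sphere*

First, (16) and convexity give $W\ge(1-\varepsilon)U_{R,w_0}$ outside the sphere. Therefore

$$(1-\varepsilon)D(R,w_0)\le a\le D(R,w_0),$$

and (B) is sharp in the limit of strong screening.

Second, (5) proves the far-field amplitude in (1) with a relative error of at most $2\eta$. This error is small for a screened sphere with $mR\ll1$.

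Third, (1) does not extend to $mR\gg1$. Take $t=w_0$ in (10). By comparison, $U(R+x)\ge P(x)/(1+x/R)$, and $N$ is increasing. Fatou's lemma gives

$$\limsup_{R\to\infty}\frac{D(R,w_0)}{Re^{mR}}\le w_0-\frac1m\int_0^\infty\sinh(mx)N(P)\,dx=\gamma(w_0)\le\kappa\phi_b .$$

The middle equality is the planar version of (10). Combining this with (5), the true amplitude of a large, dense sphere approaches $\kappa$ times the one in (1). For $n=1$ this factor is $4/e^2\simeq0.54$.

### 2.7. The Chameleon Force

We return to a general potential and prove (D). The force on the excess matter of body 1 is

$$\vec F=-\int s_1\nabla\phi=\int s_1\nabla w .$$

As in [22], we write it as a momentum flux. Equation (2) implies

$$s\nabla w=\nabla\cdot T[w],\qquad T[w]=\big(\tfrac12|\nabla w|^2+H(w)\big)\mathbb 1-\nabla w\otimes\nabla w .$$

For large $d$ the plane $\Pi=\{x\cdot\omega=d/2\}$ separates the bodies, and $\vec F=\int_\Pi T[w]\,\omega\,dS$.

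Let $w_1,w_2$ be the fields of the isolated bodies in their actual positions. For large $d$, their sum stays in a fixed compact subinterval of the domain of $h$. The difference $z=w_1+w_2-w$ satisfies

$$-\nabla^2z+\tilde qz=h(w_1+w_2)-h(w_1)-h(w_2),\qquad m^2\le\tilde q\le C,$$

where $\tilde q$ is a divided difference of $h$. By convexity, the right-hand side lies between $0$ and $Cw_1w_2\le Ce^{-md}$. The maximum principle gives $0\le z\le Ce^{-md}$, and clearly $z\le w_1+w_2$.

On $\Pi$, let $r\ge d/2$ be the common distance from the two origins. Interior gradient estimates give

$$z+|\nabla z|\le C\min\{e^{-md},e^{-mr}\}.$$

It follows that on $\Pi$

$$T[w]=T[w_1]+T[w_2]+T_\times+O\big(e^{-md-mr}\big),$$

where

$$T_\times\,\omega=(\nabla w_1\cdot\nabla w_2+m^2w_1w_2)\,\omega-(\omega\cdot\nabla w_2)\nabla w_1-(\omega\cdot\nabla w_1)\nabla w_2 .$$

The error term integrates to $O(d\,e^{-3md/2})$. The flux of each $T[w_i]$ vanishes, since this tensor is divergence-free on one side of $\Pi$ and decays exponentially.

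The cross term is bounded by $Ce^{-2mr}/r^2$. Its integral is therefore dominated by the region $r-d/2=O(1)$, which the two bodies see in the directions $\omega+o(1)$ and $-\omega+o(1)$. In this region (3) and (7) give

$$T_\times\,\omega=2m^2\big(A_1(\omega)A_2(-\omega)\,\omega+o(1)\big)\frac{e^{-2mr}}{r^2}.$$

Finally,

$$\int_\Pi\frac{e^{-2mr}}{r^2}\,dS=2\pi\int_{d/2}^\infty e^{-2mr}\frac{dr}r\sim\frac{2\pi e^{-md}}{md}.$$

This proves (6), uniformly in the orientations of the bodies.

In the notation of [3], $A=\beta_{eff}\mathcal M/4\pi M_{pl}$, where $\mathcal M$ is the mass of the body. At large distance, the factor left undetermined in the two-body force of [3] is therefore $4\pi$.

The geometric mean of $|\vec F|$ over independent orientations is asymptotic to $4\pi m\bar A_1\bar A_2e^{-md}/d$. By (A), its coefficient is smallest exactly when both bodies are homogeneous spheres. By (4), changing the composition of one screened body changes the asymptotic force by a factor between $1-\varepsilon$ and $(1-\varepsilon)^{-1}$.

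## 3. f(R) Gravity

Let $\mathcal R$ denote the curvature. In the high-curvature regime of the Hu–Sawicki model [23], the quantity $\varphi=1-df/d\mathcal R$ is positive and proportional to $\mathcal R^{-(2k+1)}$, with $k>0$. The quasi-static field equation is

$$3\nabla^2\varphi=8\pi G_N\,\delta\rho-\delta\mathcal R .$$

With $w=\varphi_b-\varphi$, this is (2) with

$$s=\frac{8\pi G_N}3\,\delta\rho,\qquad h(w)=\frac{\mathcal R_b}3\Big[(1-w/\varphi_b)^{-1/(2k+1)}-1\Big].$$

This $h$ is increasing and convex, and it diverges at $w=\varphi_b$. The proofs of (A), (B) and the force law therefore apply, the last up to the normalization of the field. Among isolated overdensities of given mass and maximal density, the spherical top hat has the smallest $\bar A$. Every such overdensity obeys $\bar A\le\varphi_bR_{wid}e^{mR_{wid}}$, however massive it is.

## 4. Conclusions

The far field of a chameleon is controlled by two lengths of the source. Its volume radius gives a sharp lower bound, attained only by the homogeneous sphere. The weaker screening found for ellipsoids in [4,5] is thus an instance of a general inequality for the non-linear theory. Its mean width gives a sharp upper bound, which limits the far-field gain available from any change of shape. For screened bodies, the independence of the coupling holds in every direction, with an explicit error.

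The results concern static overdensities in an unbounded homogeneous background, with a coupling linear in the field. The force law is asymptotic at large separation. The force at a chosen point near a source in a vacuum chamber is a different quantity, for which non-spherical shapes can give larger or smaller values than the sphere [7,9]. Finding sharp bounds for it remains open.

## References

1. Khoury, J.; Weltman, A. Chameleon cosmology. *Phys. Rev. D* **2004**, *69*, 044026.
2. Mota, D.F.; Shaw, D.J. Evading equivalence principle violations, cosmological and other experimental constraints in scalar field theories with a strong coupling to matter. *Phys. Rev. D* **2007**, *75*, 063501.
3. Zanzi, A. Chameleonic theories: A short review. *Universe* **2015**, *1*, 446; arXiv:1602.03869.
4. Jones-Smith, K.; Ferrer, F. Detecting chameleon dark energy via electrostatic analogy. arXiv:1105.6085.
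5. Burrage, C.; Copeland, E.J.; Stevenson, J. Ellipticity weakens chameleon screening. arXiv:1412.6373.
6. Brax, P.; Burrage, C.; Moss, A. The nucleon is not a hard sphere: Screening fifth forces with Skyrmions. arXiv:2611.02213.
7. Burrage, C.; Copeland, E.J.; Moss, A.; Stevenson, J.A. The shape dependence of chameleon screening. arXiv:1711.02065.
8. Lévy, H.; Bergé, J.; Uzan, J.-P. Solving nonlinear Klein-Gordon equations on unbounded domains via the finite element method. arXiv:2209.07226.
9. Briddon, C.; Burrage, C.; Moss, A.; Tamosiunas, A. Using machine learning to optimise chameleon fifth force experiments. arXiv:2308.00844.
10. Briddon, C.; Pitschmann, M. Exact analytic solutions for the $n=1$ chameleon field in planar systems with an arbitrary number of uniform layers. arXiv:2611.30712.
11. Pólya, G.; Szegő, G. *Isoperimetric Inequalities in Mathematical Physics*; Princeton University Press: Princeton, NJ, USA, 1951.
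12. Talenti, G. Elliptic equations and rearrangements. *Ann. Scuola Norm. Sup. Pisa* **1976**, *3*, 697–718.
13. Díaz, J.I. *Nonlinear Partial Differential Equations and Free Boundaries, Vol. I*; Pitman: London, UK, 1985.
14. El Karrouchi, Y.; Weth, T. On a fractional boundary version of Talenti's inequality in the unit ball. arXiv:2411.14534.
15. Borell, C. Capacitary inequalities of the Brunn–Minkowski type. *Math. Ann.* **1983**, *263*, 179–184.
16. Longinetti, M.; Salani, P. On the Hessian matrix and Minkowski addition of quasiconvex functions. *J. Math. Pures Appl.* **2007**, *88*, 276–292.
17. Salani, P. Combination and mean width rearrangements of solutions of elliptic equations in convex sets. arXiv:1311.3233.
18. Trizac, E.; Bocquet, L.; Aubouy, M. Simple approach for charge renormalization in highly charged macroions. *Phys. Rev. Lett.* **2002**, *89*, 248301.
19. Agra, R.; Trizac, E.; Bocquet, L. The interplay between screening properties and colloid anisotropy: Towards a reliable pair potential for disc-like charged particles. *Eur. Phys. J. E* **2004**, *15*, 345–357.
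20. Gilbarg, D.; Trudinger, N.S. *Elliptic Partial Differential Equations of Second Order*, 2nd ed.; Springer: Berlin, Germany, 1983.
21. Brothers, J.E.; Ziemer, W.P. Minimal rearrangements of Sobolev functions. *J. Reine Angew. Math.* **1988**, *384*, 153–179.
22. Hui, L.; Nicolis, A.; Stubbs, C.W. Equivalence principle implications of modified gravity models. *Phys. Rev. D* **2009**, *80*, 104002.
23. Hu, W.; Sawicki, I. Models of $f(R)$ cosmic acceleration that evade solar-system tests. *Phys. Rev. D* **2007**, *76*, 064004.
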